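\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,square,comma,sort]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Enp}{\mathcal{E}_n^{\mathsf{np}}}
\newcommand{\Eseq}{\mathcal{E}_n^{\mathsf{seq}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathfrak{S}_2}}
\newcommand{\tn}[1]{\lVert #1\rVert_{\mathfrak{S}_1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
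\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{An Elementary Proof of Risk Equivalence\\ for Lipschitz Spectral Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Cheng, Chen and Lin proved that a kernel spectral algorithm with a Lipschitz filter has asymptotically the same risk as the corresponding shrinkage rule in a Gaussian sequence model.
Their proof relies on double operator integrals and two deep theorems about multipliers of Schatten classes.
We give a short proof of both the conditional equivalence and the equivalence in expectation, under the same assumptions and with the same uniformity.
The only estimate that we import is the matrix Bernstein inequality.
After centering at the ridge solution and changing the spectral variable, the bias error becomes a single entrywise matrix product.
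We bound it by an elementary low-rank approximation due to Nazarov and Peller, which we prove in full.
The variance comparison is one application of the triangle inequality.
Both theorems then follow from a finite-sample bound for the difference of the square roots of the two risks.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that \(n\) independent pairs \((x_i,y_i)\) are drawn from the regression model
\[
  y=f^*(x)+\varepsilon,\qquad x\sim\mu,\qquad
  \E[\varepsilon\mid x]=0,\qquad \E[\varepsilon^2\mid x]=\sigma^2 .
\]
A spectral algorithm in a reproducing kernel Hilbert space (RKHS) estimates \(f^*\) by inverting the empirical covariance operator \(T_X\) approximately, through a filter \(\varphi_\lambda\).
Put \(q_\lambda(t)=t\varphi_\lambda(t)\) and \(\psi_\lambda=1-q_\lambda\).
Let \(\lambda_j\) be the eigenvalues of the population operator \(T\), and let \(f_j^*\) be the corresponding coefficients of the target.
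In the Gaussian sequence model one observes each \(f_j^*\) with noise of variance \(\sigma^2/n\).
Multiplying the \(j\)th observation by \(q_\lambda(\lambda_j)\) gives an estimator with risk
\begin{equation}
  \label{eq:sequence-risk}
  \Eseq(q_\lambda;f^*)
  =\sum_{j}\psi_\lambda(\lambda_j)^2(f_j^*)^2
  +\frac{\sigma^2}{n}\sum_{j}q_\lambda(\lambda_j)^2 .
\end{equation}
\citet{li2026} showed that the risk of the kernel estimator is \(1+o(1)\) times this quantity, both conditionally on the design and in expectation.
Their theorems allow filters that are merely Lipschitz, such as spectral clipping and the Pinsker filter, and are restated below as Theorems~\ref{thm:conditional} and~\ref{thm:expectation}.

The hard part is the bias, because a Lipschitz function of \(T_X\) need not depend on \(T_X\) in a Lipschitz way in operator norm.
In \cite{li2026} the bias error is written as a double operator integral, whose kernel is split into three products.
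The factors are estimated on each Schatten class by the Potapov--Sukochev theorem with its sharp constant, by a Fourier representation, and by a H\"ormander--Mikhlin theorem for Schur multipliers, which must first be transferred to arbitrary spectral measures.
The Schatten exponent is then optimized.
A further argument controls the designs on which \(T_X\) is a poor approximation of \(T\).

This paper proves the same theorems without that machinery.
The proof has three steps.
\begin{enumerate}
\item The spectral estimator is \(g(T_X)\) applied to the ridge estimator, where \(g(t)=(t+\lambda)\varphi_\lambda(t)\).
Centering at the population ridge solution leaves only the difference \(g(T_X)-g(T)\) to be controlled.
For a suitable \(\theta\le1/2\), the variable \((\lambda/(t+\lambda))^\theta\) turns its kernel, with all weights included, into \(H(u,v)/(u-v)\), where \(H\) is Lipschitz and vanishes on the diagonal (Lemma~\ref{lem:filter}).

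\item Such a kernel, weighted by two unit vectors, is within \(O(d^{-1/2})\) of a matrix of rank \(O(d)\) in Hilbert--Schmidt norm.
To see this, cut the line into \(d\) intervals of small mass and, on each block, freeze the variable whose interval is shorter.
Summing over \(d=4,16,\dots\) costs exactly the logarithm that the assumptions allow (Lemma~\ref{lem:kernel}).

\item The square roots of the two risks then differ by at most a condition number times a sum of norms of centered sample means, for every design (Proposition~\ref{prop:deterministic}).
Either half of the sample controls the condition number, so independence of the two halves gives the bound in expectation.
\end{enumerate}

\subsection{Related work}

\subsubsection{Spectral algorithms and learning curves}

Convergence rates for ridge regression and general filters are classical \citep{caponnetto2007,bauer2007}.
Asymptotically exact risks were found for analytic filters under power-law decay by \citet{li2024}, and for Lipschitz filters in \cite{li2026}.
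We follow the setting and notation of \cite{li2026}.
We also keep its probabilistic inputs, namely Bernstein's inequality for the regularized covariance and a second-moment bound for the residual.
Our splitting into halves takes the place of its leave-one-out argument.

Other recent work concerns different regimes.
\citet{cheng2026} obtains deterministic equivalents for analytic filters at the bulk scale under concentration assumptions on the features.
\citet{stark2026} compute limiting risks of continuous filters in high-dimensional linear regression.
\citet{kim2026} bound risks up to constant factors.
They also measure a general filter relative to ridge regression, and they estimate the resulting kernel as a Schur multiplier.

\subsubsection{Lipschitz functions of operators}

The Hilbert--Schmidt Lipschitz estimate belongs to the theory of Birman and Solomyak \citep{birman2003}.
For compact operators it follows by expanding in two eigenbases, and our variance comparison is a variant of that computation.
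The corresponding estimate in operator norm is false; see \cite{aleksandrov2016}.
The Schatten class theorems used in \cite{li2026} are those of \citet{potapov2011}, \citet{caspers2014} and \citet{conde2023}.

We use instead an older and elementary argument of \citet{nazarov2009}.
The partition and the counting estimate in Lemma~\ref{lem:kernel} are theirs, from the proof of their Theorem~2.6.
When \(H(u,v)=f(u)-f(v)\), the lemma follows from their Theorem~2.3.
We observe that their argument works for general \(H\), and that the whole bias comparison reduces to one kernel of this form.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Kernel operators}

Let \(k\) be a measurable positive definite kernel on a probability space \((\mathcal X,\mu)\), with separable RKHS \(\cH\) and \(\sup_x k(x,x)\le\kappa^2\).
Write \(k_x=k(x,\cdot)\), and let \(S:\cH\to L^2(\mu)\) send a function to its equivalence class, so that \(S^*f=\E[f(x)k_x]\).
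The operators
\[
  L=SS^*,\qquad
  T=S^*S=\E[k_x\otimes k_x],\qquad
  T_X=\frac1n\sum_{i=1}^n k_{x_i}\otimes k_{x_i}
\]
are positive and of trace class, with spectra in \([0,\kappa^2]\).
Here \(X=(x_1,\dots,x_n)\).
The nonzero eigenvalues \(\lambda_j\) of \(L\), listed with multiplicity, are also those of \(T\).
Let \(e_j\) be corresponding orthonormal eigenfunctions of \(L\), and put \(f_j^*=\langle f^*,e_j\rangle_{L^2}\).
For bounded Borel \(\phi\) we have \(S\phi(T)=\phi(L)S\) and \(\phi(T)S^*=S^*\phi(L)\).

We write \(T_\lambda=T+\lambda I\) and \(T_{X,\lambda}=T_X+\lambda I\).
The operator, Hilbert--Schmidt and trace norms are \(\norm{\cdot}\), \(\hs{\cdot}\) and \(\tn{\cdot}\).

\subsection{Spectral algorithms}

A filter \(\varphi_\lambda:[0,\kappa^2]\to[0,\infty)\) defines the estimator
\[
  \widehat f_\lambda=\varphi_\lambda(T_X)\,\frac1n\sum_{i=1}^n y_ik_{x_i}.
\]
Its conditional risk and its risk in expectation are
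\[
  \Enp(q_\lambda;f^*\mid X)=\E\bigl[\norm{S\widehat f_\lambda-f^*}_{L^2}^2\bigm| X\bigr],
  \qquad
  \Enp(q_\lambda;f^*)=\E\,\Enp(q_\lambda;f^*\mid X).
\]

\section{Main Results}
\label{sec:main-results}

The four assumptions and two theorems of this section are those of \cite[Section~3]{li2026}.
Limits are taken as \(n\to\infty\), with \(\lambda=\lambda(n)\downarrow0\) deterministic.

\subsection{Risk comparison}

\begin{assumption}[Model]
\label{ass:model}
The kernel is as in Section~\ref{sec:preliminaries}, and \(f^*\) is a measurable representative of an element of \(\overline{\Ran(L)}\).
The pairs \((x_i,y_i)\) are independent, with \(x_i\sim\mu\), \(y_i=f^*(x_i)+\varepsilon_i\), \(\E[\varepsilon_i\mid x_i]=0\) and \(\E[\varepsilon_i^2\mid x_i]=\sigma^2\in(0,\infty)\).
\end{assumption}

Given \(X\), the errors are centered and uncorrelated.
With \(\widetilde g_X=n^{-1}\sum_i f^*(x_i)k_{x_i}\), it follows that \(\Enp(q_\lambda;f^*\mid X)=\mathsf B_X+\mathsf V_X\), where
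\begin{equation}
  \label{eq:bias-variance}
  \mathsf B_X=\norm{S\varphi_\lambda(T_X)\widetilde g_X-f^*}_{L^2}^2,
  \qquad
  \mathsf V_X=\frac{\sigma^2}{n}\Tr\bigl(T\varphi_\lambda(T_X)^2T_X\bigr).
\end{equation}
Likewise, \eqref{eq:sequence-risk} reads \(\Eseq(q_\lambda;f^*)=\mathcal B+\mathcal V\), where
\[
  \mathcal B=\norm{\psi_\lambda(L)f^*}_{L^2}^2,\qquad
  \mathcal V=\frac{\sigma^2}{n}\cN_q(\lambda),\qquad
  \cN_q(\lambda)=\sum_j q_\lambda(\lambda_j)^2 .
\]

\subsection{Filter assumption}

\begin{assumption}[Scale-regular Lipschitz filter]
\label{ass:filter}
We have \(0\le q_\lambda\le1\).
There are constants \(\rho_\psi>0\) and \(A<\infty\), independent of \(\lambda\), such that the functions of \(\tau=\log(1+t/\lambda)\), \(0\le t\le\kappa^2\), defined by
\[
  F(\tau)=(t+\lambda)\varphi_\lambda(t),\qquad
  P(\tau)=e^{\rho_\psi\tau}\psi_\lambda(t)
\]
satisfy \(|F|+|P|\le A\) and \(|F(\tau)-F(\tau')|+|P(\tau)-P(\tau')|\le A|\tau-\tau'|\).
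\end{assumption}

Throughout, \(C\) denotes a constant that depends only on \(A\) and \(\rho_\psi\) and may change from line to line.

\subsection{Risk equivalence}

The effective dimension and the maximal leverage are
\[
  \cN_1(\lambda)=\Tr(TT_\lambda^{-1})=\E\norm{T_\lambda^{-1/2}k_x}_{\cH}^2,
  \qquad
  \cL_\lambda=\operatorname*{ess\,sup}_x\norm{T_\lambda^{-1/2}k_x}_{\cH}^2\ \ge\ \cN_1(\lambda).
\]
Set
\[
  \ell_\lambda=\log(e+\cN_1(\lambda)),\qquad
  \gamma_\lambda=\sqrt{\frac{\cL_\lambda\ell_\lambda}{n}}\,
  \log\Bigl(e+\sqrt{\cN_1(\lambda)/\ell_\lambda}\Bigr).
\]
The target enters the assumptions through
\[
  \cS_{f^*}(\lambda)=\norm{\omega(L)f^*}_{L^2}^2,\qquad
  \omega(t)=\Bigl(\frac{\lambda}{t+\lambda}\Bigr)^{\theta},\qquad
  \theta=\min\{\rho_\psi,1/2\}.
\]
Thus \(2\theta\) is the exponent \(\alpha_\psi\) of \cite{li2026}.

\begin{assumption}[Scale conditions]
\label{ass:scale}
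We have \(\cN_q(\lambda)>0\) for large \(n\), and
\begin{equation}
  \label{eq:scale}
  \frac{\cN_1(\lambda)}{\cN_q(\lambda)}\sqrt{\frac{\cL_\lambda\ell_\lambda}{n}}\to0,
  \qquad
  \frac{n\,\cS_{f^*}(\lambda)\gamma_\lambda^2}{\cN_q(\lambda)}\to0 .
\end{equation}
\end{assumption}

\begin{theorem}[Conditional equivalence]
\label{thm:conditional}
Under Assumptions~\ref{ass:model}--\ref{ass:scale},
\[
  \Enp(q_\lambda;f^*\mid X)=(1+o_{\PP}(1))\,\Eseq(q_\lambda;f^*),
\]
uniformly in the sense of Remark~\ref{rem:uniform}.
\end{theorem}

\begin{assumption}[Scale condition for expectation]
\label{ass:expectation}
We have
\[
  \frac{\cL_\lambda}{n}\log\Bigl(e+\frac{n}{\lambda\cN_q(\lambda)}\Bigr)\to0 .
\]
\end{assumption}

\begin{theorem}[Equivalence in expectation]
\label{thm:expectation}
Under Assumptions~\ref{ass:model}--\ref{ass:expectation},
\[
  \Enp(q_\lambda;f^*)=(1+o(1))\,\Eseq(q_\lambda;f^*),
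\]
uniformly in the sense of Remark~\ref{rem:uniform}.
\end{theorem}

\begin{remark}[Uniformity]
\label{rem:uniform}
The design law, the kernel and the target may range over a family \(\Theta_n\) that depends on \(n\).
Suppose that \(\kappa\), \(A\) and \(\rho_\psi\) are common to all instances, that \(\sigma^2\) is bounded away from zero, and that the assumed limits are uniform over \(\Theta_n\).
Then the remainder in Theorem~\ref{thm:expectation} tends to zero uniformly over \(\Theta_n\).
So does the probability that the remainder in Theorem~\ref{thm:conditional} exceeds any fixed positive number in absolute value.
\end{remark}

\subsection{A finite-sample bound}

We deduce both theorems from one estimate.
Put
\begin{gather*}
  \mathsf R_X=\Bigl|\sqrt{\Enp(q_\lambda;f^*\mid X)}-\sqrt{\Eseq(q_\lambda;f^*)}\Bigr|,\\
  \epsilon_n=\frac{\cL_\lambda}{n}\Bigl(\ell_\lambda^3\,\cS_{f^*}(\lambda)+\frac{\sigma^2\cN_1(\lambda)}{n}\Bigr),
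  \qquad
  \pi_n=8\exp\Bigl(\ell_\lambda-\frac{n}{76\,\cL_\lambda}\Bigr).
\end{gather*}

\begin{proposition}[Finite-sample comparison]
\label{prop:finite}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:filter} hold, \(n\ge2\), and \(0<\cL_\lambda\ell_\lambda\le n\).
Then, for every \(t>0\),
\[
  \PP(\mathsf R_X>t)\le\frac{C\epsilon_n}{t^2}+\pi_n,
  \qquad
  \E\,\mathsf R_X^2\le C\Bigl(1+\frac{\kappa^4}{\lambda^2}\,\pi_n\Bigr)\epsilon_n .
\]
\end{proposition}

Appendix~\ref{sec:moments} bounds the sample fluctuations, Appendix~\ref{sec:kernel} proves the matrix inequality, and Appendix~\ref{sec:deterministic} compares the risks for a fixed design.
Appendix~\ref{sec:final} combines these to prove the proposition and the theorems.

\section{Conclusion}

Risk equivalence for Lipschitz filters follows from Bernstein's inequality, two eigenbases and a partition of an interval.
The proof also relaxes the hypotheses somewhat.
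By Proposition~\ref{prop:finite}, conditional equivalence holds whenever \(\cL_\lambda\ell_\lambda=o(n)\) and \(\epsilon_n=o(\Eseq(q_\lambda;f^*))\).
In particular, the first condition in \eqref{eq:scale} can be replaced by the two weaker conditions \(\cL_\lambda\ell_\lambda=o(n)\) and \(\cL_\lambda\cN_1(\lambda)=o(n\cN_q(\lambda))\).

\appendix

\section{Moments of the Empirical Fluctuations}
\label{sec:moments}

From now on we write \(\varphi,q,\psi,\cL,\ell,\cN_1,\cN_q,\cS\) without their arguments and subscripts \(\lambda\) and \(f^*\).
Let
\[
  h=T_\lambda^{-1}S^*f^*,\qquad r(x)=f^*(x)-h(x)
\]
be the population ridge solution and its residual.
In \(L^2(\mu)\) we have \(r=\lambda(L+\lambda I)^{-1}f^*\).
Since \(\lambda/(t+\lambda)\le\omega(t)\),
\begin{equation}
  \label{eq:residual}
  S^*r=\lambda h,\qquad \norm{r}_{L^2}^2\le\cS .
\end{equation}
Put \(\Phi_i=T_\lambda^{-1/2}k_{x_i}\) and \(\Sigma=\E[\Phi_i\otimes\Phi_i]=TT_\lambda^{-1}\), so that \(0\preceq\Sigma\preceq I\) and \(\Tr\Sigma=\cN_1\).
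For \(\cI\subseteq\{1,\dots,n\}\), define the centered sums
\[
  \Delta_\cI=\frac1n\sum_{i\in\cI}(\Phi_i\otimes\Phi_i-\Sigma),
  \qquad
  Z_\cI=\frac1n\sum_{i\in\cI}\bigl(r(x_i)\Phi_i-\E[r(x_i)\Phi_i]\bigr).
\]
With \(J=\lceil\ell\rceil\), their total size is measured by
\begin{equation}
  \label{eq:Y}
  Y_\cI=\norm{Z_\cI}_{\cH}
  +\sqrt{\cS}\,\bigl(J\norm{\Delta_\cI}+2^{-J}\hs{\Delta_\cI}\bigr)
  +\frac{\sigma}{\sqrt n}\hs{\Delta_\cI}.
\end{equation}
We omit the subscript when \(\cI=\{1,\dots,n\}\).

The following is the symmetric case of \cite[Theorem~7.3.1]{tropp2015}; see also \cite{minsker2017}.

\begin{theorem}[Matrix Bernstein inequality]
\label{thm:bernstein}
Let \(W_i\) be finitely many independent centered symmetric random matrices with \(\norm{W_i}\le R\) and \(\sum_i\E W_i^2\preceq V\), and let \(v=\norm{V}>0\).
For \(t\ge\sqrt v+R/3\),
\[
  \PP\Bigl(\Bigl\lVert\sum_iW_i\Bigr\rVert\ge t\Bigr)
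  \le\frac{8\Tr V}{v}\exp\Bigl(-\frac{t^2/2}{v+Rt/3}\Bigr).
\]
\end{theorem}

For smaller \(t\ge0\) the right side is at least \(8/e\), so the bound holds for all \(t\ge0\).

\begin{lemma}[Moment and tail bounds]
\label{lem:moments}
If \(0<\cL\ell\le n\), then for every \(\cI\),
\[
  \E Y_\cI^2\le C\epsilon_n,\qquad \PP(\norm{\Delta_\cI}>1/6)\le\pi_n .
\]
\end{lemma}

\begin{proof}
Independence, \(\norm{\Phi_i}_{\cH}^2\le\cL\) and \eqref{eq:residual} give
\begin{equation}
  \label{eq:second-moments}
  \E\norm{Z_\cI}_{\cH}^2\le\frac{\cL\cS}{n},
  \qquad
  \E\hs{\Delta_\cI}^2\le\frac{\E\norm{\Phi_1}_{\cH}^4}{n}\le\frac{\cL\cN_1}{n}.
\end{equation}
The operators \(W_i=\Phi_i\otimes\Phi_i-\Sigma\) satisfy \(\norm{W_i}\le\cL\) and \(\E W_i^2\preceq\cL\Sigma\).
Compress them by a finite-rank orthogonal projection \(Q\), and append a zero row and column.
Theorem~\ref{thm:bernstein} then applies with \(V=n\cL\,(Q\Sigma Q\oplus1)\), for which \(v=n\cL\) and \(\Tr V/v\le1+\cN_1\le e^\ell\).
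As \(Q\) increases to \(I\), the norm of \(Q\Delta_\cI Q\) increases to that of \(\Delta_\cI\).
Hence
\[
  \PP(\norm{\Delta_\cI}>t)\le8\exp\Bigl(\ell-\frac{nt^2}{2\cL(1+t/3)}\Bigr),\qquad t\ge0 .
\]
The choice \(t=1/6\) gives the tail bound.

For \(y\ge0\), take instead \(t=a+\sqrt{2a}\) with \(a=\cL(\ell+y)/n\).
Then \(t^2\ge2a(1+t/3)\), so the probability is at most \(8e^{-y}\).
Since \(t^2\le6(1+y)^2\cL\ell/n\), integration over \(y\) gives \(\E\norm{\Delta_\cI}^2\le C\cL\ell/n\).
Substitute this and \eqref{eq:second-moments} in \eqref{eq:Y}, and use \(J\le2\ell\) and \(\cN_1\le4^J\).
\end{proof}

\section{Lipschitz Kernels via Low-Rank Approximation}
\label{sec:kernel}

The next lemma is deterministic.
Its proof adapts the argument of \citet{nazarov2009}.

\begin{lemma}[Entrywise products with a Lipschitz quotient]
\label{lem:kernel}
Let \(\Omega\) be a compact interval, and let \(H:\Omega^2\to\mathbb R\) be \(1\)-Lipschitz in each variable, with \(H(u,u)=0\).
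Put \(m(u,v)=H(u,v)/(u-v)\) for \(u\ne v\), and \(m(u,u)=0\).
For all finite or countable families \((u_a)\), \((v_j)\) in \(\Omega\), all real Hilbert--Schmidt matrices \(K=(K_{aj})\), and all integers \(J\ge1\),
\[
  \bigl\lVert\bigl(m(u_a,v_j)K_{aj}\bigr)_{a,j}\bigr\rVert
  \le C\bigl(J\norm{K}+2^{-J}\hs{K}\bigr),
\]
where \(C\) is an absolute constant.
\end{lemma}

\begin{proof}
We have \(|m|\le1\) and
\((u-v)\bigl(m(u,v)-m(u',v)\bigr)=H(u,v)-H(u',v)-(u-u')m(u',v)\).
Therefore
\begin{equation}
  \label{eq:regularity}
  |m(u,v)-m(u',v)|\le2\min\Bigl\{1,\frac{|u-u'|}{|u-v|}\Bigr\},
\end{equation}
where the minimum is read as \(1\) if \(u=v\).
The same holds in the second variable.
Fix unit vectors \(\xi,\eta\), and put \(M_{aj}=\xi_a\,m(u_a,v_j)\,\eta_j\), so that \(\hs{M}\le1\).
We must bound \(\langle K,M\rangle=\sum_{a,j}K_{aj}M_{aj}\).

\emph{Step 1: a matrix of low rank.}
The measure \(\nu=\sum_a\xi_a^2\delta_{u_a}+\sum_j\eta_j^2\delta_{v_j}\) has mass \(2\).
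Given an integer \(d\ge1\), cut \(\Omega\) at its endpoints and at the quantiles \(\inf\{u:\nu((-\infty,u])\ge2i/d\}\), \(1\le i<d\).
The resulting cells are at most \(d+1\) singletons and at most \(d\) open intervals, and each open interval has mass at most \(2/d\).
Let \(|U|\) be the length of a cell \(U\), and choose a point \(z_U\in U\).
For \(u\in U\) and \(v\in V\), set
\[
  m_d(u,v)=
  \begin{cases}
    m(z_U,v),&|U|\le|V|,\\
    m(u,z_V),&|U|>|V|,
  \end{cases}
  \qquad
  M_d=\bigl(\xi_a\,m_d(u_a,v_j)\,\eta_j\bigr)_{a,j}.
\]
The entries of the first kind with a given \(U\) form a matrix of rank at most one.
So do the entries of the second kind with a given \(V\).
Thus \(\rank M_d\le2(2d+1)\le6d\).

\emph{Step 2: the approximation error.}
Consider a block \(U\times V\) with \(|U|\le|V|\).
If \(U\) is a singleton, then \(m_d=m\) there.
Otherwise both cells have mass at most \(2/d\), and by \eqref{eq:regularity} the block contributes at most
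\[
  \frac{16}{d^2}\min\Bigl\{1,\frac{|U|}{\dist(U,V)}\Bigr\}^2
\]
to \(\hs{M-M_d}^2\).
Fix \(U\), and list the cells \(V\) with \(|V|\ge|U|\) on one side of \(U\), moving outward.
Their distances from \(U\) are at least \(0,|U|,2|U|,\dots\).
The sum of the squared minima over all \(V\), including \(V=U\), is therefore at most \(1+2(1+\pi^2/6)\).
There are at most \(d\) choices of \(U\), and the blocks with \(|U|>|V|\) are treated symmetrically.
Hence \(\hs{M-M_d}^2\le C/d\).

\emph{Step 3: summation.}
Put \(M^{(0)}=0\) and \(M^{(i)}=M_{4^i}\) for \(i\ge1\).
The difference \(M^{(i)}-M^{(i-1)}\) has rank at most \(12\cdot4^i\) and Hilbert--Schmidt norm at most \(C2^{-i}\).
By Cauchy--Schwarz, its trace norm is at most \(C\).
Consequently
\[
  |\langle K,M\rangle|
  \le\norm{K}\sum_{i=1}^J\tn{M^{(i)}-M^{(i-1)}}+\hs{K}\hs{M-M^{(J)}}
  \le C\bigl(J\norm{K}+2^{-J}\hs{K}\bigr).\qedhere
\]
\end{proof}

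\section{Risk Comparison for a Fixed Design}
\label{sec:deterministic}

For \(s,t\in[0,\kappa^2]\), write
\[
  g(t)=(t+\lambda)\varphi(t)\in[0,A],
  \qquad
  D(s,t)=\frac{s-t}{\sqrt{(s+\lambda)(t+\lambda)}} .
\]
The following lemma contains the two scalar facts behind the variance and bias comparisons.

\begin{lemma}[Scalar bounds for the filter]
\label{lem:filter}
Under Assumption~\ref{ass:filter},
\begin{equation}
  \label{eq:scalar-variance}
  \bigl|\sqrt{st}\,\varphi(s)-q(t)\bigr|\le C|D(s,t)| .
\end{equation}
Moreover, let \(\Omega=[\omega(\kappa^2),1]\).
There is a function \(H\) on \(\Omega^2\), zero on the diagonal and \(C\)-Lipschitz in each variable, whose quotient \(m\), defined as in Lemma~\ref{lem:kernel}, satisfies
\begin{equation}
  \label{eq:scalar-bias}
  \sqrt{s+\lambda}\,\bigl(g(s)-g(t)\bigr)
  =m\bigl(\omega(s),\omega(t)\bigr)\,D(s,t)\,\omega(t)\sqrt{t+\lambda}.
\end{equation}
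\end{lemma}

\begin{proof}
In the variable \(\tau=\log(1+t/\lambda)\), we have
\[
  q=1-e^{-\rho_\psi\tau}P(\tau),\qquad
  g=q+\lambda\varphi=1-e^{-\rho_\psi\tau}P(\tau)+e^{-\tau}F(\tau).
\]
Thus \(|dq/d\tau|\le C\) and \(|dg/d\tau|\le Ce^{-\theta\tau}\) almost everywhere.

Since \(|\tau(s)-\tau(t)|\le2\sinh(|\tau(s)-\tau(t)|/2)=|D(s,t)|\), the first bound gives \(|q(s)-q(t)|\le C|D(s,t)|\).
For \(s\ne t\), the inequality \(\sqrt{s(t+\lambda)}\le(\sqrt s+\sqrt t)\sqrt{s+\lambda}\) gives
\[
  \bigl|\sqrt{st}\,\varphi(s)-q(s)\bigr|
  \le\frac{A}{s+\lambda}\cdot\frac{\sqrt s\,|s-t|}{\sqrt s+\sqrt t}
  \le A|D(s,t)| .
\]
This proves \eqref{eq:scalar-variance}.

Since \(\omega=e^{-\theta\tau}\), the second bound says that \(g=G\circ\omega\) for a function \(G\) on \(\Omega\) with \(\Lip(G)\le C\).
Put \(b=1/\theta\ge2\) and
\[
  H(u,v)=\bigl(G(v)-G(u)\bigr)\chi(u/v),\qquad
  \chi(z)=\frac{1-z}{1-z^b},\qquad \chi(1)=\frac1b .
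\]
The function \(\chi\) is \(C^1\) on \([0,\infty)\), takes values in \((0,1]\), and has \(\chi'(z)=O(z^{-b})\) at infinity.
Hence \((1+z)^2|\chi'(z)|\le C\).
With \(z=u/v\), we have \(|G(u)-G(v)|\le\Lip(G)\,v|1-z|\).
So both partial derivatives of \(H\), where they exist, are bounded by
\[
  \Lip(G)\bigl(1+(1+z)|1-z|\,|\chi'(z)|\bigr)\le C .
\]
As \(H\) is absolutely continuous in each variable, it is \(C\)-Lipschitz in each.
Finally, take \(u=\omega(s)\) and \(v=\omega(t)\) with \(s\ne t\).
Then \(1-z^b=(s-t)/(s+\lambda)\), and
\[
  m(u,v)=\frac{G(u)-G(v)}{v(1-z^b)}
  =\frac{(s+\lambda)\bigl(g(s)-g(t)\bigr)}{\omega(t)(s-t)} .
\]
This is \eqref{eq:scalar-bias}.
For \(s=t\), both sides of \eqref{eq:scalar-bias} vanish.
\end{proof}

\begin{proposition}[Deterministic comparison]
\label{prop:deterministic}
Under Assumptions~\ref{ass:model} and~\ref{ass:filter}, if \(\Gamma\ge1\) and \(T_\lambda\preceq\Gamma\,T_{X,\lambda}\), then \(\mathsf R_X\le C\,\Gamma Y\).
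\end{proposition}

\begin{proof}
The hypothesis gives
\begin{equation}
  \label{eq:gamma}
  \norm{T_{X,\lambda}^{-1/2}T_\lambda^{1/2}}\le\sqrt\Gamma,
  \qquad
  \norm{Sf}_{L^2}\le\sqrt\Gamma\,\norm{T_{X,\lambda}^{1/2}f}_{\cH}\quad(f\in\cH).
\end{equation}
Let \(K=T_{X,\lambda}^{-1/2}(T_X-T)T_\lambda^{-1/2}=T_{X,\lambda}^{-1/2}T_\lambda^{1/2}\Delta\).
Then \(\norm{K}\le\sqrt\Gamma\norm{\Delta}\) and \(\hs{K}\le\sqrt\Gamma\hs{\Delta}\).
Choose orthonormal bases \((\widehat w_a)\) and \((w_j)\) of \(\cH\) with \(T_X\widehat w_a=s_a\widehat w_a\) and \(Tw_j=t_jw_j\), zero eigenvalues included.
With \(c_{aj}=\langle\widehat w_a,w_j\rangle\), the matrix of \(K\) in these bases is
\[
  K_{aj}=\langle\widehat w_a,Kw_j\rangle=D(s_a,t_j)\,c_{aj}.
\]

\emph{Variance.}
By \eqref{eq:bias-variance} and \(\sum_ac_{aj}^2=1\),
\[
  \mathsf V_X=\frac{\sigma^2}{n}\sum_{a,j}\bigl(\sqrt{s_at_j}\,\varphi(s_a)\,c_{aj}\bigr)^2,
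  \qquad
  \mathcal V=\frac{\sigma^2}{n}\sum_{a,j}\bigl(q(t_j)\,c_{aj}\bigr)^2 .
\]
The triangle inequality in \(\ell^2\) and \eqref{eq:scalar-variance} yield
\begin{equation}
  \label{eq:variance}
  \bigl|\sqrt{\mathsf V_X}-\sqrt{\mathcal V}\bigr|\le\frac{C\sigma}{\sqrt n}\hs{K}.
\end{equation}

\emph{Bias.}
Since \(f^*=h+r\) and \(S^*r=\lambda h\), we have \(\widetilde g_X=T_{X,\lambda}h+T_\lambda^{1/2}Z\).
Also \(Sg(T)h=S\varphi(T)S^*f^*=q(L)f^*\).
Therefore
\[
  S\varphi(T_X)\widetilde g_X-f^*
  =-\psi(L)f^*+S\varphi(T_X)T_\lambda^{1/2}Z+S\bigl(g(T_X)-g(T)\bigr)h .
\]
The first term has norm \(\sqrt{\mathcal B}\).
By \eqref{eq:gamma}, the second has norm at most
\[
  \sqrt\Gamma\,\norm{g(T_X)T_{X,\lambda}^{-1/2}T_\lambda^{1/2}Z}_{\cH}\le A\Gamma\norm{Z}_{\cH}.
\]
For the third, put \(\zeta=\omega(T)T_\lambda^{1/2}h=T_\lambda^{-1/2}S^*\omega(L)f^*\), so that \(\norm{\zeta}_{\cH}\le\sqrt{\cS}\).
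Expanding \(h\) in the basis \((w_j)\) and using \eqref{eq:scalar-bias}, we find
\begin{align*}
  \bigl\langle\widehat w_a,\,T_{X,\lambda}^{1/2}\bigl(g(T_X)-g(T)\bigr)h\bigr\rangle
  &=\sum_j\sqrt{s_a+\lambda}\,\bigl(g(s_a)-g(t_j)\bigr)c_{aj}\langle w_j,h\rangle\\
  &=\sum_jm\bigl(\omega(s_a),\omega(t_j)\bigr)K_{aj}\langle w_j,\zeta\rangle .
\end{align*}
Lemma~\ref{lem:kernel}, applied to \(H/C\), and \eqref{eq:gamma} now bound the third term.
Altogether,
\begin{equation}
  \label{eq:bias}
  \bigl|\sqrt{\mathsf B_X}-\sqrt{\mathcal B}\bigr|
  \le A\Gamma\norm{Z}_{\cH}+C\sqrt{\Gamma\cS}\,\bigl(J\norm{K}+2^{-J}\hs{K}\bigr).
\end{equation}
By the triangle inequality in \(\mathbb R^2\), \(\mathsf R_X\) is at most the sum of the left sides of \eqref{eq:variance} and \eqref{eq:bias}.
Inserting the bounds on \(K\) finishes the proof.
\end{proof}

\section{Risk Equivalence in Probability and in Expectation}
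\label{sec:final}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Split \(\{1,\dots,n\}\) into two sets \(\cI_1,\cI_2\), each of size at least \(n/3\).
For \(l=1,2\), put
\[
  \Gamma_l=6+\frac{\kappa^2}{\lambda}\,\mathbf 1\{\norm{\Delta_{\cI_l}}>1/6\}.
\]
We claim that \(T_\lambda\preceq\Gamma_l\,T_{X,\lambda}\).
Discarding the observations outside \(\cI_l\) gives
\[
  T_\lambda^{-1/2}T_{X,\lambda}T_\lambda^{-1/2}
  =\frac1n\sum_{i=1}^n\Phi_i\otimes\Phi_i+I-\Sigma
  \succeq\Delta_{\cI_l}+\tfrac13\Sigma+I-\Sigma
  \succeq\Delta_{\cI_l}+\tfrac13I .
\]
This proves the claim when \(\norm{\Delta_{\cI_l}}\le1/6\).
Otherwise it follows from \(T_\lambda\preceq(1+\kappa^2/\lambda)T_{X,\lambda}\), which always holds.

By Lemma~\ref{lem:moments}, \(\Gamma_1=6\) with probability at least \(1-\pi_n\).
On this event \(\mathsf R_X\le CY\) by Proposition~\ref{prop:deterministic}, so Markov's inequality gives the first assertion.
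For the second, note that \(Y\le Y_{\cI_1}+Y_{\cI_2}\).
Hence
\[
  \mathsf R_X\le C\min\{\Gamma_1,\Gamma_2\}\,Y
  \le C\bigl(\Gamma_2Y_{\cI_1}+\Gamma_1Y_{\cI_2}\bigr).
\]
In each product the two factors are independent.
Lemma~\ref{lem:moments} gives \(\E\Gamma_l^2\le72+2\kappa^4\lambda^{-2}\pi_n\) and \(\E Y_{\cI_l}^2\le C\epsilon_n\), and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
Since \(q(t)^2\le q(t)\le At/(t+\lambda)\), we have \(0<\cN_q\le A\cN_1\le A\cL\).
The first condition in \eqref{eq:scale} therefore implies \(\cL\ell/n\to0\).
Thus Proposition~\ref{prop:finite} applies for large \(n\), and \(\pi_n\to0\).
Next, \(1\le\ell\le\sqrt{e+\cN_1}\) gives
\[
  \bigl(e+\sqrt{\cN_1/\ell}\,\bigr)^2\ge\frac{e+\cN_1}{\ell}\ge\sqrt{e+\cN_1},
\]
so \(\cL\ell^3/n\le16\gamma_\lambda^2\).
Since \(\Eseq(q_\lambda;f^*)\ge\sigma^2\cN_q/n\), the conditions \eqref{eq:scale} yield
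\begin{equation}
  \label{eq:relative}
  \frac{\epsilon_n}{\Eseq(q_\lambda;f^*)}
  \le\frac{16}{\sigma^2}\cdot\frac{n\cS\gamma_\lambda^2}{\cN_q}
  +\frac{\cN_1}{\cN_q}\cdot\frac{\cL\ell}{n}\longrightarrow0 .
\end{equation}
By the first bound of Proposition~\ref{prop:finite}, \(\mathsf R_X/\sqrt{\Eseq(q_\lambda;f^*)}\to0\) in probability, which is the claim.
Every bound above is uniform under the conditions of Remark~\ref{rem:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expectation}]
For large \(n\) we have \(\cN_q\le A\cL\le n\), so Assumption~\ref{ass:expectation} gives \(\log(1/\lambda)=o(n/\cL)\).
Together with \(1\le\ell=o(n/\cL)\), this shows that \(\lambda^{-2}\pi_n\to0\).
The triangle inequality in \(L^2(\PP)\) and the second bound of Proposition~\ref{prop:finite} then give, for large \(n\),
\[
  \Bigl(\sqrt{\Enp(q_\lambda;f^*)}-\sqrt{\Eseq(q_\lambda;f^*)}\Bigr)^2
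  \le\E\,\mathsf R_X^2\le C\epsilon_n .
\]
By \eqref{eq:relative}, the right side is \(o(\Eseq(q_\lambda;f^*))\).
These bounds too are uniform under the conditions of Remark~\ref{rem:uniform}.
\end{proof}

\begin{thebibliography}{15}

\bibitem[Li et~al.(2026)]{li2026}
Yicheng Li, Yuqian Cheng, Zhuo Chen, and Qian Lin.
\newblock Risk equivalence between RKHS regression and sequence models for Lipschitz spectral algorithms, 2026.
\newblock arXiv:2609.08817.

\bibitem[Caponnetto and De~Vito(2007)]{caponnetto2007}
Andrea Caponnetto and Ernesto De~Vito.
\newblock Optimal rates for the regularized least-squares algorithm.
\newblock \emph{Foundations of Computational Mathematics}, 7(3):331--368, 2007.

\bibitem[Bauer et~al.(2007)]{bauer2007}
Frank Bauer, Sergei Pereverzev, and Lorenzo Rosasco.
\newblock On regularization algorithms in learning theory.
\newblock \emph{Journal of Complexity}, 23(1):52--72, 2007.

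\bibitem[Li et~al.(2024)]{li2024}
Yicheng Li, Weiye Gan, Zuoqiang Shi, and Qian Lin.
\newblock Generalization error curves for analytic spectral algorithms under power-law decay, 2024.
\newblock arXiv:2401.01599.

\bibitem[Cheng(2026)]{cheng2026}
Chen Cheng.
\newblock Dimension-free spectral laws and the risk of spectral filters, 2026.
\newblock arXiv:2611.21254.

\bibitem[Stark et~al.(2026)]{stark2026}
Thomas Stark, Georg K\"ostenberger, and Nina D\"ornemann.
\newblock Beyond weak convergence of signed spectral measures: Eigenvector overlaps and high-dimensional prediction risk, 2026.
\newblock arXiv:2611.14836.

\bibitem[Kim et~al.(2026)]{kim2026}
Juno Kim, Hengyu Fu, Peter Bartlett, Jason~D. Lee, and Jingfeng Wu.
\newblock Principal component regression dominates all monotone spectral filters for linear regression, 2026.
\newblock arXiv:2609.39440.

\bibitem[Birman and Solomyak(2003)]{birman2003}
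Mikhail~Sh. Birman and Michael Solomyak.
\newblock Double operator integrals in a Hilbert space.
\newblock \emph{Integral Equations and Operator Theory}, 47(2):131--168, 2003.

\bibitem[Aleksandrov and Peller(2016)]{aleksandrov2016}
Alexei Aleksandrov and Vladimir Peller.
\newblock Operator Lipschitz functions (English translation), 2016.
\newblock arXiv:1611.01593.

\bibitem[Potapov and Sukochev(2011)]{potapov2011}
Denis Potapov and Fedor Sukochev.
\newblock Operator-Lipschitz functions in Schatten--von Neumann classes.
\newblock \emph{Acta Mathematica}, 207(2):375--389, 2011.

\bibitem[Caspers et~al.(2014)]{caspers2014}
M.~Caspers, S.~Montgomery-Smith, D.~Potapov, and F.~Sukochev.
\newblock The best constants for operator Lipschitz functions on Schatten classes.
\newblock \emph{Journal of Functional Analysis}, 267(10):3557--3579, 2014.

\bibitem[Conde-Alonso et~al.(2023)]{conde2023}
Jos\'e~M. Conde-Alonso, Adri\'an~M. Gonz\'alez-P\'erez, Javier Parcet, and Eduardo Tablate.
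\newblock Schur multipliers in Schatten--von Neumann classes.
\newblock \emph{Annals of Mathematics}, 198(3):1229--1260, 2023.

\bibitem[Nazarov and Peller(2009)]{nazarov2009}
Fedor Nazarov and Vladimir Peller.
\newblock Lipschitz functions of perturbed operators.
\newblock \emph{Comptes Rendus Math\'ematique}, 347:857--862, 2009.
\newblock Theorem numbers refer to arXiv:0905.4855.

\bibitem[Tropp(2015)]{tropp2015}
Joel~A. Tropp.
\newblock An introduction to matrix concentration inequalities.
\newblock \emph{Foundations and Trends in Machine Learning}, 8(1--2):1--230, 2015.

\bibitem[Minsker(2017)]{minsker2017}
Stanislav Minsker.
\newblock On some extensions of Bernstein's inequality for self-adjoint operators.
\newblock \emph{Statistics \& Probability Letters}, 127:111--119, 2017.

\end{thebibliography}
\end{document}
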